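\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathfrak p}
\newcommand{\susp}{\mathbf S}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Computing the higher symmetric topological complexity of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the conjecture of Karasev and Landweber that, for every $m\ge 2$ and $n\ge 1$, there is no continuous $\Sigma_m$-equivariant rule joining $m$ distinct points of $S^n$ to a common center by paths. Two local rules always suffice. We also find both higher symmetric topological complexities of Basabe, Gonz\'alez, Rudyak, and Tamaki for all spheres: $TC^S_m(S^n)=2(m-1)$ and $TC^\Sigma_m(S^n)=m$. The second formula completes the answer to a question of Grant. For triples of points, a rule with only cyclic symmetry exists exactly when $n=2$ or $n=6$. The proofs use degrees of maps, Adams operations, and a cup product of equivariant cochains.
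\end{abstract}

\maketitle

\section{Introduction}

We first recall the setting of I.~Basabe, J.~Gonz\'alez, Yu.~B.~Rudyak, and D.~Tamaki~\cite{bgrt}. Throughout, $m\ge 2$, $n\ge 1$, $I=[0,1]$, $\Z_k=\Z/k\Z$, and all maps are continuous.

\begin{defn}
A \emph{multipath} in a space $X$ is an $m$-tuple of paths $\gamma_1,\ldots,\gamma_m: I\to X$ with a common initial point. Multipaths form a space $P_m(X)$, and taking their end points gives a fibration
$$
e_{m,X}: P_m(X)\to X^{\times m}.
$$
Let $F_m(X)\subset X^{\times m}$ be the space of $m$-tuples of distinct points, and let $\varepsilon_{m,X}$ be the part of $e_{m,X}$ lying over $F_m(X)$.
\end{defn}

The symmetric group $\Sigma_m$ permutes the paths and the points, and both fibrations are equivariant. The \emph{equivariant Schwarz genus} of such a fibration, written $\genus(\cdot)$, is the least $k$ such that the base has a cover by $k+1$ invariant open sets, each carrying an equivariant section (compare~\cite{schwarz}).

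\begin{defn}
The two \emph{higher symmetric topological complexities} of~\cite{bgrt} are
$$
TC^\Sigma_m(X)=\genus(e_{m,X}),\qquad TC^S_m(X)=\genus(\varepsilon_{2,X})+\dots+\genus(\varepsilon_{m,X})+m-1.
$$
\end{defn}

If the group action is ignored, the genus of $e_{m,X}$ is Yu.~Rudyak's invariant $TC_m(X)$~\cite{rudyak}, which for $m=2$ is M.~Farber's topological complexity~\cite{farber}. Thus $TC_m(X)\le TC^\Sigma_m(X)$. The number $TC_2^S(X)$ was introduced by M.~Farber and M.~Grant~\cite{fg}. To compute $TC^S_m(S^n)$ one must in particular answer the following question from~\cite{bgrt}.

\begin{ques}
\label{question}
For which $m$ and $n$ is $\genus(\varepsilon_{m,S^n})=0$? That is, when is there a global $\Sigma_m$-equivariant section?
\end{ques}

Basabe et al.\ showed that there is no section if $n$ is odd or $m=2$. R.~Karasev and P.~Landweber~\cite{kl} excluded the following further cases with $n$ even:
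\begin{itemize}
\item $n\equiv 2\pmod 4$;
\item $m$ is even, or $m\ge 5$ is a prime;
\item $m$ has an odd prime divisor $p$ and $n=4n'p^s$ with $p\nmid n'$ and $n'>\frac{p-1}{2}$.
\end{itemize}
They conjectured that a section never exists. Their results leave open, among others, all pairs $(m,n)=(3^a,4\cdot 3^s)$ and all pairs $(m,4)$ with $m$ odd and composite. We prove the conjecture and determine the genus.

\begin{thm}
\label{main}
For all $m\ge 2$ and $n\ge 1$ the fibration $\varepsilon_{m,S^n}$ has no $\Sigma_m$-equivariant section. More precisely, $\genus(\varepsilon_{m,S^n})=1$, and therefore
$$
TC^S_m(S^n)=2(m-1).
$$
\end{thm}

The nonexistence for even $n$ and $m\ge 3$ comes from the next two theorems, which assume less symmetry.

\begin{thm}
\label{many}
Let $m\ge 4$ and let $n$ be even. Then no section of $\varepsilon_{m,S^n}$ is equivariant under the group $\Z_{m-2}$ that fixes the first two points and permutes the others cyclically.
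\end{thm}

\begin{thm}
\label{triples}
The fibration $\varepsilon_{3,S^n}$ has a $\Z_3$-equivariant section if and only if $n=2$ or $n=6$. It has a $\Sigma_3$-equivariant section for no $n$.
\end{thm}

Our last theorem concerns all $m$-tuples, including those with repeated points.

\begin{thm}
\label{sigma}
For all $m\ge 2$ and $n\ge 1$ we have $TC^\Sigma_m(S^n)=m$.
\end{thm}

\begin{rem}
The formula $TC^S_m(S^n)=2(m-1)$ was known for $m=2$~\cite{fg} and for $n=1$~\cite{bgrt}. In general the introduction of~\cite{bgrt} conjectures the bound
$$
TC^S_m(S^n)\le \frac{\bigl((m+2)(n-1)+4\bigr)(m-1)}{2n}.
$$
Theorem~\ref{main} implies it, because the right side exceeds $2(m-1)$ by $(m-1)(m-2)(n-1)/(2n)$.
\end{rem}

\begin{rem}
Rudyak~\cite{rudyak} proved that $TC_m(S^n)$ is $m$ for even $n$ and $m-1$ for odd $n$, so the content of Theorem~\ref{sigma} is the lower bound for odd $n$. For $m=2$ this bound is due to Grant~\cite{grant}, and for $m=2$, $n=1$ also to D.~Davis~\cite{davis}. Grant~\cite[Section~7]{grant} left the case of odd spheres and larger $m$ as an open question. E.~Torres-Giese~\cite[Theorem~1.3]{torres} treated even $m$, using the involution that reverses the order of the points. As far as we know, the case in which $m$ and $n$ are both odd has remained open. Our proof covers all $m$ and all odd $n$ at once.
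\end{rem}

\begin{rem}
The cyclic version of Question~\ref{question} for triples is posed in the last section of~\cite{kl}, where a section is found for $n=2$ and the case $n=4$ is left undecided. Our proof of Theorem~\ref{triples} keeps two ideas of that paper: the restriction to regular triangles and the mapping cone with its Hopf invariant. We add a second mapping cone and use the stable triviality of the tangent bundle of $S^n$. Adams operations then enter as in the solution of the Hopf invariant one problem by J.~F.~Adams and M.~F.~Atiyah~\cite{aa}.
\end{rem}

Here are two consequences. The first removes all restrictions on $m$ and $n$ from the coincidence theorem of~\cite{kl}; for related results on $S^2$ and on balls see~\cite{cs,cgl}.

\begin{cor}
Let $m\ge 2$ and $n\ge 1$. Every $\Sigma_m$-invariant map $f:F_m(S^n)\to S^n$ satisfies $f(x_1,\ldots,x_m)\in\{x_1,\ldots,x_m\}$ for some configuration.
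\end{cor}

\begin{proof}
Otherwise Lemma~\ref{avoid} below gives a section forbidden by Theorem~\ref{main}.
\end{proof}

\begin{cor}
If $X$ is a connected, noncontractible, nilpotent CW complex of finite type, then $TC^\Sigma_m(X)\ge m$.
\end{cor}

\begin{proof}
By M.~Grant, G.~Lupton, and J.~Oprea~\cite[Section~1 and Theorem~3.4]{glo}, for such $X$ either $TC_m(X)\ge m$ or $X$ is homotopy equivalent to an odd-dimensional sphere. In the second case apply Theorem~\ref{sigma} and the homotopy invariance of $TC^\Sigma_m$~\cite[Proposition~4.7]{bgrt}.
\end{proof}

Section~\ref{reduction-sec} restates the problem in terms of homotopies, proves the upper bounds, and derives Theorem~\ref{main} from Theorems~\ref{many} and~\ref{triples}. Sections~\ref{frames-sec} and~\ref{k-sec} collect the facts we need on $2$-frames and on the $K$-theory of the space of regular triangles. Theorems~\ref{many}, \ref{triples}, and~\ref{sigma} are proved in Sections~\ref{many-sec}, \ref{triples-sec}, and~\ref{sigma-sec}. Section~\ref{remarks-sec} returns to $m=3$, $n=4$, the first case left open in~\cite{kl}.

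\section{Reduction of Theorem~\ref{main}}
\label{reduction-sec}

Let $\pi_i:(S^n)^{\times m}\to S^n$ be the $i$-th projection. A permutation $\sigma$ acts by moving the $i$-th coordinate to the place $\sigma(i)$, so that $\pi_{\sigma(i)}\circ\sigma=\pi_i$. In the next two lemmas $G$ is a subgroup of $\Sigma_m$ and $U$ is a $G$-invariant subset of $(S^n)^{\times m}$. Both lemmas appear, in slightly different form, in~\cite{kl}.

\begin{lem}
\label{homotopies}
A $G$-equivariant section of $e_{m,S^n}$ over $U$ is the same as a $G$-invariant map $h:U\to S^n$ together with homotopies $g_i:U\times I\to S^n$ from $h$ to $\pi_i$, $i=1,\ldots,m$, such that
$$
g_{\sigma(i)}(\sigma x,t)=g_i(x,t)\qquad\text{for all }\sigma\in G.
$$
In particular, $g_i$ is invariant under the stabilizer of $i$ in $G$.
\end{lem}

\begin{proof}
Let $g_i(x,\cdot)$ be the $i$-th path of the multipath assigned to $x$, and let $h(x)$ be the common initial point. The displayed identity expresses the equivariance.
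\end{proof}

\begin{lem}
\label{avoid}
If $f:U\to S^n$ is $G$-invariant and $f(x)\ne x_i$ for all $x\in U$ and all $i$, then $e_{m,S^n}$ has a $G$-equivariant section over $U$.
\end{lem}

\begin{proof}
The vector $tx_i-(1-t)f(x)$ is never zero. Normalize it to define $g_i(x,t)$.
\end{proof}

\begin{lem}
\label{upper}
We have $\genus(\varepsilon_{m,S^n})\le 1$ and $TC^\Sigma_m(S^n)\le m$.
\end{lem}

\begin{proof}
Fix a point $N\in S^n$ and a unit speed geodesic $\gamma:[0,\pi]\to S^n$ starting at $N$. For $x\in F_m(S^n)$, list the spherical distances from $N$ to $x_1,\ldots,x_m$ as $d_1(x)\le\dots\le d_m(x)$. These functions are continuous and $\Sigma_m$-invariant. At most one $x_i$ equals $N$, so the invariant open sets
$$
U_0=\{d_1>0\},\qquad U_1=\{d_1<d_2\}
$$
cover $F_m(S^n)$. On $U_0$ put $f=N$, and on $U_1$ put $f=\gamma\bigl((d_1+d_2)/2\bigr)$. In both cases the distance from $N$ to $f(x)$ differs from every $d_i(x)$, so Lemma~\ref{avoid} applies.

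For the second bound, which is well known, choose distinct points $p_0,\ldots,p_m$. The sets $(S^n\setminus\{p_j\})^{\times m}$ cover $(S^n)^{\times m}$, and Lemma~\ref{avoid} applies to the $j$-th of them with $f=p_j$.
\end{proof}

The next lemma contains the cases settled in~\cite{bgrt}. We include the short proof.

\begin{lem}
\label{easy}
If $n$ is odd or $m=2$, then $\varepsilon_{m,S^n}$ has no section equivariant under the group $\Z_m$ of cyclic permutations.
\end{lem}

\begin{proof}
Put $\zeta=e^{2\pi i/m}$. If $n$ is odd, regard $S^n$ as the unit sphere of a complex vector space; if $m=2$, then $\zeta=-1$ acts on $S^n$ in any case. Given a section, take $h$ from Lemma~\ref{homotopies} and put $\phi(z)=h(z,\zeta z,\ldots,\zeta^{m-1}z)$. Then $\phi:S^n\to S^n$ is homotopic to the identity, and $\phi(\zeta z)=\phi(z)$. For odd $n$ the map $\phi$ factors through a lens space, so $m$ divides $\deg\phi$. For even $n$ and $m=2$ we get $\deg\phi=-\deg\phi$. Both contradict $\deg\phi=1$.
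\end{proof}

Lemma~\ref{easy} and Theorems~\ref{many} and~\ref{triples} together exclude a $\Sigma_m$-equivariant section for every pair $(m,n)$. With Lemma~\ref{upper} they prove Theorem~\ref{main}.

\section{Orthonormal $2$-frames}
\label{frames-sec}

In this section and the next, $n=2r$ is even. Let $V$ be the Stiefel manifold of orthonormal pairs $(x,y)$ in $\R^{n+1}$. The map $\pi:V\to S^n$, $\pi(x,y)=x$, is the unit sphere bundle of the tangent bundle $\tau$ of $S^n$. The Euler number of $\tau$ is $2$, so by the Gysin sequence the nonzero integral homology groups of $V$ are
\begin{equation}
\label{homology}
H_0(V)=\Z,\qquad H_{n-1}(V)=\Z_2,\qquad H_{2n-1}(V)=\Z.
\end{equation}

Write $\R^{n+1}=\C^r\oplus\R N$ with $N\in S^n$, and let $E\cong S^{n-1}$ be the unit sphere of $\C^r$. We identify $E$ with the fiber $\pi^{-1}(N)$. The unreduced suspension of a space $Y$ is denoted by $\susp Y$. A map $E\times I\to S^n$ that is constant on each end induces a map $\susp E\to S^n$, and so has a degree.

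\begin{lem}
\label{degree}
Let $H:V\times I\to S^n$ be any homotopy from $\pi$ to $-\pi$. Then its restriction to $E\times I$ has degree $\pm1$.
\end{lem}

\begin{proof}
One such homotopy is $H_0(x,y,t)=x\cos\pi t+y\sin\pi t$. On $E\times I$ it induces a homeomorphism $\susp E\to S^n$, so its degree there is $\pm 1$. Gluing $H$ to the reverse of $H_0$ gives a map $\Phi:V\times S^1\to S^n$. The degree of $\Phi$ on $E\times S^1$ is the difference of the degrees of $H$ and $H_0$ on $E\times I$. By~\eqref{homology} the class of $E\times S^1$ in $H_n(V\times S^1)$ is a torsion class. Hence this difference is zero.
\end{proof}

We write $K$ for complex $K$-theory and $\psi^k$ for the Adams operations.

\begin{lem}
\label{thom}
Let $h:V\to S^n$ be homotopic to $\pi$, and let $T=S^n\cup_h CV$ be its mapping cone. Then $\widetilde K(T)$ is free abelian on two elements $a$ and $b$ such that
$$
a^2=2b,\qquad \psi^k a=k^r a\quad\text{for all integers }k\neq 0.
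$$
The kernel of the restriction $\widetilde K(T)\to\widetilde K(S^n)$ is generated by $b$.
\end{lem}

\begin{proof}
Up to a homotopy equivalence that is the identity on $S^n$, the space $T$ is the Thom space of $\tau$, with $S^n$ as the zero section. So $\widetilde H^*(T;\Z)$ is free on the Thom class $u\in H^n(T)$ and a class $v\in H^{2n}(T)$. The class $u$ restricts to the Euler class of $\tau$, which is twice a generator, and $u^2=2v$ for a suitable sign of $v$.

The bundle $\tau\oplus\R$ is trivial, so $\susp T\simeq S^{n+1}\vee S^{2n+1}$. The Chern character commutes with suspension and is integral on spheres. It therefore maps $\widetilde K(T)$ isomorphically onto the lattice $\widetilde H^*(T;\Z)\subset\widetilde H^*(T;\mathbb Q)$. Define $a$ and $b$ by $\ch a=u$ and $\ch b=v$. All the claims follow, since $\ch$ is a natural ring homomorphism and turns $\psi^k$ into multiplication by $k^j$ on $H^{2j}$.
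\end{proof}

\section{The $K$-theory of the space of regular triangles}
\label{k-sec}

Writing $z=x+iy$, we identify
$$
V=\{z\in\C^{n+1}: z_1^2+\dots+z_{n+1}^2=0,\ |z|^2=2\}.
$$
Put $\omega=e^{2\pi i/3}$. The map
\begin{equation}
\label{triangle}
V\to F_3(S^n),\qquad z\mapsto\bigl(\re z,\ \re(\omega z),\ \re(\omega^2z)\bigr)
\end{equation}
parametrizes the regular triangles inscribed in great circles, and its first component is $\pi$. Multiplication by $\omega$ permutes the vertices cyclically, while complex conjugation exchanges the last two. Define
$$
M=V/\Z_3,\qquad W=M\cup CV,
$$
where the cone is attached by the covering map $V\to M$. Let $\kappa:M\to M$ be induced by complex conjugation.

Let $\pp=(\omega-1)\subset\Z[\omega]$. This is a prime ideal of a principal ideal domain, with $\pp^2=(3)$ and $\Z[\omega]/\pp=\Z_3$. We abbreviate $\widetilde K(Y)\otimes\Z[\frac12]$ to $\widetilde K(Y)[\frac12]$.

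\begin{lem}
\label{ktheory}
There are multiplicative isomorphisms
$$
\widetilde K(W)[\tfrac12]\cong\pp/\pp^{n+1},\qquad \widetilde K(M)[\tfrac12]\cong\pp/\pp^{n},
$$
under which restriction from $W$ to $M$ is the natural projection. The operation $\psi^4$ is the identity on the first group, and $\kappa^*=\psi^{-1}$ on the second.
\end{lem}

\begin{proof}
We start with the lens spaces $L^{2k+1}=S^{2k+1}/\Z_3$, where $S^{2k+1}\subset\C^{k+1}$. If $\eta$ is the standard line bundle, then
$$
K(L^{2k+1})=\Z[\eta]/\bigl(\eta^3-1,\ (\eta-1)^{k+1}\bigr);
$$
see T.~Kambe~\cite{kambe} or~\cite[Section~2.7]{atiyah}. The substitution $\eta\mapsto\omega$ maps the ideal $(\eta-1)$ of $\Z[\eta]/(\eta^3-1)$ isomorphically onto $\pp$. Hence $\widetilde K(L^{2k+1})\cong\pp/\pp^{k+1}$. Here $\psi^4$ is the identity, because $\eta^4=\eta$. Complex conjugation on $L^{2k+1}$ pulls $\eta$ back to $\eta^{-1}$, so it induces $\psi^{-1}$.

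The $2n$-skeleton of $L^{2n+1}$ is $L^{2n}=L^{2n-1}\cup CS^{2n-1}$, with the cone attached by the covering map. Since $L^{2n+1}/L^{2n}=S^{2n+1}$ and $\widetilde K(L^{2n})$ is finite, the exact sequence of the pair gives $\widetilde K(L^{2n})\cong\widetilde K(L^{2n+1})\cong\pp/\pp^{n+1}$. All these reduced groups are finite $3$-groups, so inverting $2$ does not change them.

Now we compare $(W,M)$ with $(L^{2n},L^{2n-1})$. For $z\in V$ the vector $z'=(z_1,\ldots,z_n)$ is nonzero, because $z_{n+1}^2=-(z_1^2+\dots+z_n^2)$. Define
$$
\rho:V\to S^{2n-1},\qquad \rho(z)=z'/|z'|.
$$
This map commutes with multiplication by $\omega$ and with conjugation. It is obtained, by dividing out positive scalars, from the holomorphic two-sheeted branched covering $z\mapsto z'$ of $\C^n\setminus\{0\}$ by the punctured quadric cone. So $\deg\rho=\pm2$, and by~\eqref{homology} $\rho$ induces an isomorphism in cohomology with coefficients in $\Z[\frac12]$. The same is true of the quotient map $M\to L^{2n-1}$, by comparison of the Cartan--Leray spectral sequences, and then of the map of cones $W\to L^{2n}$, by the five lemma. The Atiyah--Hirzebruch spectral sequence shows that these two maps induce isomorphisms on $\widetilde K[\frac12]$. The lemma follows by naturality.
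\end{proof}

\section{Proof of Theorem~\ref{many}}
\label{many-sec}

Put $k=m-2\ge 2$ and suppose that a $\Z_k$-equivariant section exists. In the notation of Lemma~\ref{homotopies}, the reverse of $g_1$ followed by $g_2$ is a homotopy
$$
\Gamma:F_m(S^n)\times I\to S^n
$$
from $\pi_1$ to $\pi_2$. It is invariant under cyclic permutations of $x_3,\ldots,x_m$.

Call a map $\lambda:E\to F_m(S^n)$ \emph{polar} if its first two components are the constants $N$ and $-N$. For such a map, $(y,t)\mapsto\Gamma(\lambda(y),t)$ is constant on each end of $E\times I$. Let $d(\lambda)$ be its degree. This integer does not change under homotopies through polar maps. We evaluate it on two polar maps and then show that they are homotopic.

Put $\zeta=e^{2\pi i/k}$ and
$$
\lambda_0(y)=(N,-N,\zeta y,\zeta^2y,\ldots,\zeta^ky).
$$
Replacing $y$ by $\zeta y$ permutes the last $k$ points cyclically. So the map $\susp E\to S^n$ defining $d(\lambda_0)$ factors through $\susp(E/\Z_k)$. The covering $E\to E/\Z_k$ is a map of degree $k$ between closed oriented manifolds, and hence
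\begin{equation}
\label{divisible}
d(\lambda_0)\equiv0\pmod k.
\end{equation}

Next choose distinct numbers $\theta_1,\ldots,\theta_k\in(-\pi/2,\pi/2)$ and define $\mu:V\to F_m(S^n)$ by
$$
\mu(x,y)=(x,\ -x,\ y\cos\theta_1+x\sin\theta_1,\ \ldots,\ y\cos\theta_k+x\sin\theta_k).
$$
The map $\lambda_1(y)=\mu(N,y)$ is polar. Lemma~\ref{degree}, applied to $H(x,y,t)=\Gamma(\mu(x,y),t)$, gives
\begin{equation}
\label{unit}
d(\lambda_1)=\pm1.
\end{equation}

We join $\lambda_0$ to $\lambda_1$ in two stages, each with parameter $s\in I$. The poles stay fixed, and the $j$-th of the remaining points moves first along the path
$$
\zeta^jy\cos(s\theta_j)+N\sin(s\theta_j)
$$
and then along the path
$$
e^{2\pi ij(1-s)/k}\,y\cos\theta_j+N\sin\theta_j.
$$
In the first stage the $k$ points lie on different meridians, and in the second they have different latitudes. None of them reaches a pole. So this is a homotopy through polar maps, and $d(\lambda_0)=d(\lambda_1)$. As $k\ge2$, this contradicts~\eqref{divisible} and~\eqref{unit}. \qed

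\section{Proof of Theorem~\ref{triples}}
\label{triples-sec}

Let $n=2$ or $n=6$, so that $\R^{n+1}$ has a bilinear skew-symmetric cross product. Three distinct points of a sphere are not collinear. Hence for $(x_1,x_2,x_3)\in F_3(S^n)$ the vector
$$
(x_2-x_1)\times(x_3-x_1)=x_1\times x_2+x_2\times x_3+x_3\times x_1
$$
is nonzero. Its normalization $f$ is $\Z_3$-invariant. It is orthogonal to $x_2-x_1$ and $x_3-x_1$, so the three inner products $\langle f,x_i\rangle$ are equal. If $f$ were one of the $x_i$, these would all be $1$ and the three points would coincide. Thus Lemma~\ref{avoid} gives a $\Z_3$-equivariant section.

Conversely, suppose that $\varepsilon_{3,S^n}$ has a $\Z_3$-equivariant section. By Lemma~\ref{easy}, $n=2r$ is even. Lemma~\ref{homotopies} and the map~\eqref{triangle} give a map $h:V\to S^n$ that is homotopic to $\pi$ and factors through a map $\bar h:M\to S^n$. Let $T$, $a$, $b$ be as in Lemma~\ref{thom}. The map $\bar h$ and the identity of $CV$ together define
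$$
g:W=M\cup CV\longrightarrow S^n\cup_hCV=T.
$$
Put $\xi=g^*a\in\widetilde K(W)[\frac12]=\pp/\pp^{n+1}$.

We claim that $\xi^2\ne0$. The collapse $W\to W/M=\susp V$ is the composition of $g$ with the collapse $T\to T/S^n=\susp V$. By exactness and Lemma~\ref{thom}, the image of $\widetilde K(\susp V)$ in $\widetilde K(T)$ is generated by $b$. So the image of $\widetilde K(\susp V)$ in $\widetilde K(W)$, which is the kernel of the restriction to $M$, is generated by $g^*b$. After $2$ is inverted, this kernel is $\pp^n/\pp^{n+1}\ne0$ by Lemma~\ref{ktheory}. Therefore $\xi^2=2g^*b\ne0$, as claimed.

Represent $\xi$ by an element of $\pp^d\setminus\pp^{d+1}$. Since $\xi^2\ne 0$ we have $2d\le n$, that is,
\begin{equation}
\label{filtration}
d\le r.
\end{equation}
Lemma~\ref{thom} gives $\psi^4\xi=4^r\xi$, while Lemma~\ref{ktheory} gives $\psi^4\xi=\xi$. Hence $(4^r-1)\xi=0$. If $3^s$ is the highest power of $3$ dividing $r$, then $3^{s+1}$ is the highest power of $3$ dividing $4^r-1$. As $(3)=\pp^2$, we obtain $2(s+1)+d\ge 2r+1$. Together with~\eqref{filtration} this gives
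$$
3^s\le r\le 2s+1.
$$
So either $s=0$ and $r=1$, or $s=1$ and $r=3$. Thus $n=2$ or $n=6$.

Finally, suppose that the section is $\Sigma_3$-equivariant. Then $\bar h\circ\kappa=\bar h$, so the class $\xi|_M=\bar h^*(a|_{S^n})$ is fixed by $\kappa^*$. We have just shown that $r$ is odd, and Lemmas~\ref{ktheory} and~\ref{thom} give
$$
\xi|_M=\kappa^*(\xi|_M)=\psi^{-1}(\xi|_M)=-\xi|_M
$$
in $\widetilde K(M)[\frac12]=\pp/\pp^n$. Hence $\xi|_M=0$, which means $d\ge n$. This contradicts~\eqref{filtration}. \qed

\section{Proof of Theorem~\ref{sigma}}
\label{sigma-sec}

The upper bound is in Lemma~\ref{upper}. For even $n$ the lower bound follows from $TC_m(S^n)=m$~\cite{rudyak}. So let $n$ be odd, and put $X=(S^n)^{\times m}$. We adapt Schwarz's cup-length argument~\cite{schwarz} to equivariant cochains. These compute Bredon cohomology, which Grant~\cite{grant} names as the natural tool for such bounds. The one product we need can be evaluated directly.

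Our coefficients are the $\Sigma_m$-module
$$
\Lambda=\Z^m/\Z\one,\qquad \one=e_1+\dots+e_m,\qquad \sigma e_i=e_{\sigma(i)}.
$$
For $v\in\Z^m$ let $\ell(v)$ be the sum of its coordinates. Define
$$
\varphi(v_1,\ldots,v_m)=\det(v_1,\ldots,v_{m-1},\one)\cdot\ell(v_m)\ \bmod m.
$$

\begin{lem}
\label{form}
This formula defines a homomorphism $\varphi:\Lambda^{\otimes m}\to\Z_m$, and:
\begin{enumerate}
\item $\varphi(\sigma v_1,\ldots,\sigma v_m)=\sgn(\sigma)\,\varphi(v_1,\ldots,v_m)$ for all $\sigma\in\Sigma_m$;
\item $\varphi(e_1,\ldots,e_m)=1$;
\item $\varphi(v_1,\ldots,v_m)=0$ if some transposition fixes all of $v_1,\ldots,v_m\in\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Adding $\one$ to one of $v_1,\ldots,v_{m-1}$ does not change the determinant, and adding $\one$ to $v_m$ changes $\ell(v_m)$ by $m$. So $\varphi$ is well defined. Parts (1) and (2) are immediate. For (3), suppose that $\theta=(i\,j)$ fixes the class of $v\in\Z^m$, so that $\theta v-v=c\one$. Applying $\ell$ gives $c=0$. Thus the $i$-th and $j$-th coordinates of $v$ agree, and the determinant has two equal rows.
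\end{proof}

A singular cochain $c\in C^*(X;\Lambda)$ is \emph{equivariant} if $c(\sigma s)=\sigma c(s)$ for all singular simplices $s$ and all $\sigma\in\Sigma_m$. For equivariant cochains $c_1,\ldots,c_m$ we put
$$
[c_1,\ldots,c_m]=\varphi\circ(c_1\smallsmile\dots\smallsmile c_m)\in C^*(X;\Z_m),
$$
where the cup product has values in $\Lambda^{\otimes m}$ and is given by the Alexander--Whitney formula.

To evaluate such products we triangulate $X$. Regard $S^n$ as the boundary of a simplex, so that $X$ is a polytopal complex on which $\Sigma_m$ acts by linear automorphisms. Let $\mathcal T$ be an iterated barycentric subdivision of it; the mesh can be made as small as we like. Order the vertices of each simplex of $\mathcal T$ by the dimensions of the cells whose barycenters they are in the last subdivision. This makes the simplices of $\mathcal T$ into singular simplices, which are permuted by $\Sigma_m$.

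A permutation that maps a simplex of $\mathcal T$ to itself preserves the order of its vertices, and so fixes it pointwise. If the permutation is not the identity, two coordinates $x_i$ and $x_j$ agree on the whole simplex. So a simplex with nontrivial stabilizer is fixed pointwise by a transposition. In particular, $\Sigma_m$ acts freely on the set of $mn$-simplices. Write the fundamental cycle as $[X]=\sum_s o(s)s$ with $o(s)=\pm1$. Because $n$ is odd,
\begin{equation}
\label{orientation}
o(\sigma s)=\sgn(\sigma)\,o(s).
\end{equation}

Call a $\Z_m$-valued cochain $w$ on $\mathcal T$ \emph{admissible} if $w(\sigma s)=\sgn(\sigma)w(s)$ for all $\sigma$ and $s$, and $w$ vanishes on all simplices with nontrivial stabilizer. The restriction of $[c_1,\ldots,c_m]$ to $\mathcal T$ is admissible. Indeed, the first condition follows from Lemma~\ref{form}(1). If a transposition fixes $s$ pointwise, then it fixes the value of each $c_j$ on each face of $s$, so the second condition follows from Lemma~\ref{form}(3). For an admissible $mn$-cochain $w$ define
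$$
\int w=\sum_{s}o(s)\,w(s)\in\Z_m,
$$
where $s$ runs over representatives of the orbits of $mn$-simplices. By~\eqref{orientation} the choice of representatives does not matter.

\begin{lem}
\label{stokes}
Let $c_1,\ldots,c_m$ be equivariant $n$-cocycles. Then $\int[c_1,\ldots,c_m]$ does not change if the coboundary of an equivariant cochain is added to any $c_j$.
\end{lem}

\begin{proof}
If $c_j$ is replaced by $c_j+\delta b$, the Leibniz rule shows that the product changes by $\pm\delta w$, where $w=[c_1,\ldots,b,\ldots,c_m]$ is admissible of degree $mn-1$. We must show that $\int\delta w=0$.

Consider pairs $(s,t)$, where $s$ is an $mn$-simplex and $t$ is a facet of $s$, with incidence number $[s:t]$. The element $o(s)[s:t]w(t)$ is constant on orbits of pairs. Since $\Sigma_m$ acts freely on the $mn$-simplices, $\int\delta w$ is the sum of these elements over all orbits of pairs. Group the terms according to the orbit of $t$. If $t$ has nontrivial stabilizer, the terms are zero. Otherwise there are exactly two orbits of pairs over the orbit of $t$, one for each $mn$-simplex containing $t$. Their terms cancel, because $[X]$ is a cycle.
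\end{proof}

Choose distinct points $p_1,\ldots,p_m\in S^n$. Let $a_j$ be an integral singular cocycle that represents the generator $\alpha\in H^n(S^n)$ and vanishes on all simplices missing $p_j$. It exists because $H^n(S^n,S^n\setminus\{p_j\})\to H^n(S^n)$ is onto. Put
$$
A_j=\sum_{i=1}^m(\pi_i^*a_j)\,e_i\in C^n(X;\Lambda).
$$
This is an equivariant cocycle. On a singular simplex lying in the diagonal $\{x_1=\dots=x_m\}$ its value is a multiple of $\one$, which is zero in $\Lambda$.

\begin{lem}
\label{value}
If $\mathcal T$ is fine enough, then $\int[A_1,\ldots,A_m]=\pm1$.
\end{lem}

\begin{proof}
Take $\mathcal T$ so fine that no projection $\pi_i(s)$ of a simplex contains two of the points $p_j$. By multilinearity,
$$
[A_1,\ldots,A_m]=\sum_{i_1,\ldots,i_m}\varphi(e_{i_1},\ldots,e_{i_m})\;\pi_{i_1}^*a_1\smallsmile\dots\smallsmile\pi_{i_m}^*a_m.
$$
A term can be nonzero on a simplex $s$ of $\mathcal T$ only if $p_j\in\pi_{i_j}(s)$ for every $j$. This forces the indices to be distinct, so $i_j=\sigma(j)$ for a permutation $\sigma$. The coefficient is then $\sgn(\sigma)$, by Lemma~\ref{form}(1) and~(2). Put $z=\pi_1^*a_1\smallsmile\dots\smallsmile\pi_m^*a_m$. Since $\pi_{\sigma(j)}=\pi_j\circ\sigma^{-1}$, we get
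$$
o(s)\,[A_1,\ldots,A_m](s)=\sum_{\sigma\in\Sigma_m}o(s)\sgn(\sigma)\,z(\sigma^{-1}s)=\sum_{\sigma\in\Sigma_m}o(\sigma^{-1}s)\,z(\sigma^{-1}s).
$$
When we sum over orbit representatives, every $mn$-simplex occurs exactly once on the right. The result is $z([X])=\langle\alpha\times\dots\times\alpha,[X]\rangle=\pm1$.
\end{proof}

Now suppose that $TC^\Sigma_m(S^n)\le m-1$. Then $X$ is covered by invariant open sets $U_1,\ldots,U_m$, each carrying an equivariant section. Choose $\mathcal T$ so fine that Lemma~\ref{value} holds and every simplex lies in some $U_j$.

By Lemma~\ref{homotopies}, the inclusion $U_j\subset X$ is equivariantly homotopic to a map into the diagonal. The prism operator $P_j$ of this homotopy commutes with $\Sigma_m$. As $A_j$ is a cocycle vanishing on the diagonal, the equivariant cochain $b_j=A_j\circ P_j$ on $U_j$ satisfies $\delta b_j=A_j|_{U_j}$. Extend $b_j$ by zero to the singular simplices not contained in $U_j$. The extension is equivariant, since $U_j$ is invariant. The equivariant cocycle $c_j=A_j-\delta b_j$ then vanishes on every singular simplex contained in $U_j$.

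Each simplex of $\mathcal T$ lies, with all its faces, in some $U_j$. Hence $[c_1,\ldots,c_m]$ vanishes on $\mathcal T$, and Lemmas~\ref{stokes} and~\ref{value} give
$$
0=\int[c_1,\ldots,c_m]=\int[A_1,\ldots,A_m]=\pm1\qquad\text{in }\Z_m.
$$
This is impossible for $m\ge2$. \qed

\section{Remarks on triples in $S^4$}
\label{remarks-sec}

Karasev and Landweber observed that no cohomology operation on $M$ can detect the obstruction for $m=3$, $n=4$. The reason is that the obstruction lies in dimension $8$, while $\dim M=7$. On the cone $W$ it becomes visible, even in ordinary cohomology.

Use coefficients $\Z_3$, and let $g:W\to T$ be as in Section~\ref{triples-sec} and $u,v$ as in the proof of Lemma~\ref{thom}. By the proof of Lemma~\ref{ktheory}, $H^*(W)\cong H^*(L^8)$. So $H^4(W)$ and $H^8(W)$ are generated by the nonzero classes $w^2$ and $w^4$, where $w$ generates $H^2(W)$. The map $H^8(\susp V)\to H^8(W)$ is onto and factors through $H^8(T)$, so $g^*v\ne0$. From $u^2=2v$ we get $g^*u=\pm w^2$. The Steenrod power $\mathcal P^1$ vanishes on $u$, because $\susp T$ is a wedge of spheres. But $\mathcal P^1w^2=2w^4\ne0$. This gives a second proof that $\varepsilon_{3,S^4}$ has no $\Z_3$-equivariant section.

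\end{document}
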